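\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\exc}{\mathcal{E}}
\newcommand{\risk}{\mathcal{R}}
\newcommand{\lines}{\mathcal{L}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Minimax Rates for Fr\'echet $k$-Mean Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fr\'echet means, $k$-means, vector quantization, minimax rates, rank metric}

\begin{abstract}
The Fr\'echet $k$-means of a probability measure on a metric space are its best approximations by $k$ points. They satisfy strong laws of large numbers in great generality. However, the best rate at which they can be estimated has been unknown even in a Euclidean ball, where the upper and lower bounds of Bartlett, Linder, and Lugosi (1998) differ by a power of $k$. We show that, on a connected space of dimension $s\ge1$, the minimax excess risk from $n\ge k$ samples has exact order $k^{-p/s}\sqrt{k/n}$ for every exponent $1\le p\le2$ with $p<2s$. In particular, this closes the gap for Euclidean $k$-means in every dimension $s\ge2$. We then show that the formula fails in infinite dimensions. For $k$-means in a Hilbert ball, every estimator has worst-case excess risk at least of order $\min\{1,(\log k)^{1/4}\sqrt{k/n}\}$. Thus the logarithmic factors in the known dimension-free upper bounds cannot all be removed.
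\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(X,d)$ be a bounded metric space, let $\mu$ be a Borel probability measure on $X$, and fix $1\le p\le2$. For a finite non-empty set of \emph{centers} $C\subseteq X$, write
\[
f_C(y):=\min_{z\in C}d^p(y,z),\qquad g(\mu,C):=\int_Xf_C\,d\mu,\qquad V_k(\mu):=\inf_{|C|\le k}g(\mu,C).
\]
The \emph{Fr\'echet $k$-mean set} of $\mu$ consists of all $C$ with $|C|\le k$ whose \emph{excess risk}
\[
\exc(\mu,C):=g(\mu,C)-V_k(\mu)
\]
is zero. The \emph{$\eta$-relaxed} set consists of those with $\exc(\mu,C)\le\eta$. The case $k=1$ gives the Fr\'echet $p$-means, which are the best one-point approximations of $\mu$ in the $p$-Wasserstein metric. For general $k$, the case $p=1$ is $k$-medians clustering, and the case $p=2$ is $k$-means clustering, also called vector quantization.

Suppose that $Y_1,\dots,Y_n$ are independent samples from $\mu$, with empirical measure $\bar\mu_n$. Strong laws of large numbers for the Fr\'echet mean sets of $\bar\mu_n$ were proved in general metric spaces by Evans and Jaffe \cite{EJ} and by Sch\"otz \cite{SchotzLLN}. For general $k$ they go back to Pollard \cite{Pollard} in Euclidean space, and were extended to metric spaces by Jaffe \cite{Jaffe}. These laws give no rates, and \cite{EJ} singles out finite-sample bounds as an important problem. For $k=1$ there is now an extensive theory of such bounds under curvature or growth assumptions \cite{AGP,BBS,SchotzRates}. For general $k$, fast rates are known under a margin condition on $\mu$ \cite{Levrard}.

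In this paper we assume nothing about $\mu$. In particular, its $k$-mean set may be very large. No rate in the Hausdorff metric is possible in this generality, even if $X$ has two points and $k=1$. We therefore ask how small a relaxation of the population set can be hit from the data. This is measured by the \emph{minimax excess risk}
\[
\risk_p(X;n,k):=\inf_{\hat C}\sup_\mu\E\,\exc(\mu,\hat C),
\]
where $\hat C$ ranges over all measurable functions of $Y_1,\dots,Y_n$ with at most $k$ centers.

The order of this quantity has been open in the most classical case, where $p=2$ and $X$ is the unit ball $B^s$ of $\R^s$. Bartlett, Linder, and Lugosi \cite{BLL} (see also \cite{Antos}) proved, under mild restrictions on $n$ and $k$, that
\begin{equation}\label{eqn:BLL}
k^{-2/s}\sqrt{\frac kn}\;\lesssim\;\risk_2(B^s;n,k)\;\lesssim\;k^{-1/s}\sqrt{\frac{sk\log n}{n}}.
\end{equation}
Here and below, $\lesssim$ hides an absolute constant. They conjectured that the factor $\log n$ is unnecessary. They also conjectured that the truth is a constant times a power of $s$ times $\sqrt{k^{1-b/s}/n}$, for some $b\in[2,4]$.

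A second line of work concerns the unit ball $B^\infty$ of an infinite-dimensional separable Hilbert space. Biau, Devroye, and Lugosi \cite{BDL} proved an upper bound of order $k/\sqrt n$. This was improved to $\sqrt{k/n}$ times logarithmic factors in \cite{FMN,KKZ,AC,BLST}. The sharpest bound that we know, due to Appert and Catoni \cite{AC}, is
\begin{equation}\label{eqn:AC}
\risk_2(B^\infty;n,k)\lesssim\log\Big(\frac nk\Big)\sqrt{\frac{k\log k}{n}}\qquad\text{for }n\ge2k\ge4.
\end{equation}
To our knowledge, the best lower bound has remained $\sqrt{k/n}$, obtained by letting $s\to\infty$ in \eqref{eqn:BLL}. This has left open whether the logarithms are artifacts of the proofs.

Our first contribution is to determine the rate in finite dimensions. We show (Theorem~\ref{thm:upper}) that $\risk_p(X;n,k)$ is at most of order $k^{-p/s}\sqrt{k/n}$ whenever the covering numbers of $X$ grow with exponent $s\ge1$ and $p<2s$. No curvature, smoothness, or doubling condition is needed. A matching lower bound (Theorem~\ref{thm:lower}) holds in connected spaces. In the Euclidean case we obtain (Corollary~\ref{cor:ball}), for $s\ge2$ and $n\ge k\ge5$,
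\[
k^{-2/s}\sqrt{\frac kn}\;\lesssim\;\risk_2(B^s;n,k)\;\lesssim\;k^{-2/s}\sqrt{\frac{sk}n}.
\]
Thus $b=4$, and the factor $\log n$ is indeed unnecessary. The empirical $k$-means attain the optimal rate when $s>p$. In lower dimension they can fail to do so (Example~\ref{ex:erm}), and the remedy is to fix a few centers in advance.

Our second contribution is that the rate $\sqrt{k/n}$ is false in Hilbert space. We show (Theorem~\ref{thm:hilbert}) that, for all large $k$ and all $n$,
\[
\risk_2(B^\infty;n,k)\gtrsim\min\Big\{1,\;(\log k)^{1/4}\sqrt{\frac kn}\Big\}.
\]
In particular, no bounded number of samples per center suffices to estimate $k$-means to a small fixed accuracy, whatever estimator is used. It also follows that no formula of the form conjectured in \cite{BLL} holds uniformly in $s$. We do not determine the exact logarithmic factor in Hilbert space, and for $s=1$, $p=2$ our two bounds differ by a factor $\log k$.

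The upper bound rests on the fact that one center is never worth more than about $k^{-1-p/s}$. Estimates of this order are familiar for a fixed regular measure \cite{GLP}, and we prove one that is uniform in $\mu$. It forces a nearly optimal set of centers to leave very little mass far away. We combine this with a version of Dudley's chaining in which every link is non-negative.

The lower bound in Hilbert space rests on a finite configuration with very many exactly optimal clusterings. Each point lies in exponentially many tight clusters of size $L\asymp\sqrt{\log k}$, and no larger set is tight. After a random perturbation of the masses, one can find many disjoint clusters consisting only of points whose mass went up, but identifying those points takes many samples. A similar effect produces the factor $\log k$ in the VC dimension of $k$-fold unions \cite{EA,CMK}. The additional difficulty here is that centers may be placed anywhere and that the ties must be exact. We use the bilinear forms graph \cite{Delsarte} as a small substitute for a Hamming graph, in the spirit of the short code \cite{ShortCode}. Optimality is verified by a dual certificate of the kind used in facility location \cite{JV}, and the disjoint clusters are found by R\"odl's nibble \cite{Rodl}.

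Section~\ref{sec:geometry} contains the deterministic estimates for the upper bound, and Section~\ref{sec:configuration} builds the configuration. Section~\ref{sec:results} states and proves the main results.

\section{Geometric Preliminaries}\label{sec:geometry}

In this section $(X,d)$ is compact, so that the infimum defining $V_k(\mu)$ is attained. A \emph{$t$-net} is a subset of $X$ within distance at most $t$ of every point, and $N(t)$ denotes the smallest size of a $t$-net. We assume that, for some real numbers $a>0$ and $s\ge1$,
\begin{equation}\label{eqn:cover}
N(t)\le(a/t)^s\qquad\text{for }0<t\le a.
\end{equation}
In particular, $X$ has diameter at most $2a$. We fix $k\ge1$ and put
\[
r:=ak^{-1/s},\qquad\lambda:=576\,r^p/k.
\]
The first result says that $\lambda$ bounds the value of one center.

\begin{lemma}\label{lem:price}
For every $\mu$ we have $V_k(\mu)\le r^p$, and $V_j(\mu)-V_{j+1}(\mu)\le\lambda$ for all integers $j\ge k/2$.
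\end{lemma}

\begin{proof}
The first claim follows from $N(r)\le k$. For the second, let $C$ attain $V_{j+1}(\mu)$. We may assume that $|C|=j+1$. Put $t=a((j+1)/2)^{-1/s}$, so that $t\le4r$ and $N(t)\le(j+1)/2$. In particular, $V_{j+1}(\mu)\le t^p$.

Assign each center to a nearest point of a smallest $t$-net. At most $(j+1)/2$ centers are alone at their net point. Hence at least $(j+1)/2$ centers $z$ have another center within distance $2t$. Let $\{W_z\}_{z\in C}$ be a Voronoi partition of $X$. Deleting one such $z$ increases $g(\mu,C)$ by at most
\[
\int_{W_z}\big((d(y,z)+2t)^p-d^p(y,z)\big)\,d\mu(y)\le\int_{W_z}\big(d^p(y,z)+8t^p\big)\,d\mu(y).
\]
These bounds sum to at most $9t^p$, so one of them is at most $18t^p/(j+1)\le\lambda$.
\end{proof}

\begin{lemma}\label{lem:far}
For every $\mu$, every $C$ with $|C|\le k$, and every $t>0$,
\[
\int_Xf_C(y)\,\ind\{d(y,C)>2t\}\,d\mu(y)\le2\big(\exc(\mu,C)+\lambda N(t)\big).
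\]
\end{lemma}

\begin{proof}
Let $C'$ be the union of $C$ and a smallest $t$-net. Then $f_{C'}\le f_C$ everywhere, and $f_{C'}\le f_C/2$ wherever $d(\cdot,C)>2t$. So half of the integral is at most $g(\mu,C)-V_{k+N(t)}(\mu)$. Now apply Lemma~\ref{lem:price}.
\end{proof}

Next we split the loss into non-negative pieces, one for each scale $t_j:=2^jr$.

\begin{lemma}\label{lem:chain}
For each $C$ with $|C|\le k$ there are functions $\{h_{j,C}\}_{j\in\Z}$ with $f_C=\sum_jh_{j,C}$ and
\begin{equation}\label{eqn:link}
0\le h_{j,C}(y)\le12\,t_j\,d^{p-1}(y,C)\,\ind\{d(y,C)>2t_j\}.
\end{equation}
As $C$ varies, $h_{j,C}$ ranges over at most $e^{H_j}$ functions, where $H_j=4ks|j|$ for $j<0$, and $H_j=2k2^{-js}$ for $j\ge0$.
\end{lemma}

\begin{proof}
Fix a smallest $t_j$-net for each $j$. Let $C_j$ be obtained by moving each point of $C$ to a nearest point of this net, breaking ties by a fixed order. Put $\psi_j(y)=(d(y,C_j)-3t_j)_+$. Writing $\delta=d(y,C)$, we have $|d(y,C_j)-\delta|\le t_j$, and hence
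\[
(\delta-8t_j)_+\le\psi_{j+1}(y)\le(\delta-4t_j)_+\le\psi_j(y)\le(\delta-2t_j)_+.
\]
Set $h_{j,C}=\psi_j^p-\psi_{j+1}^p$. The series telescopes to $\delta^p$, and \eqref{eqn:link} follows from the mean value theorem.

The function $h_{j,C}$ is determined by $C_j$ and $C_{j+1}$. If $t_j\ge a$, then it vanishes. Otherwise, both nets have at most $k2^{-js}$ points. For $j\ge0$ we count all of their subsets. For $j<0$ we use that each net has at most $(e2^{|j|s})^k$ subsets of size at most $k$.
\end{proof}

\section{A Configuration with Many Optimal Clusterings}\label{sec:configuration}

In this section $L$ is a power of $2$ that exceeds a sufficiently large absolute constant.

Let $\mathbb K$ be the field with $2^m$ elements, where $m=4L$. After choosing a basis, we regard $\mathbb K\otimes_{\mathbb F_2}\mathbb K$ as the space of $m\times m$ matrices over $\mathbb F_2$. Fix an $\mathbb F_2$-subspace $W\subseteq\mathbb K$ with $L$ elements. Let $U$ be the preimage of $W$ under the linear map that sends $u\otimes v$ to $uv$. Note that $|U|\le2^{16L^2}$. Call $x,x'\in U$ \emph{adjacent} if $\rank(x-x')=1$. For $u\in\mathbb K\setminus\{0\}$, define the subspace
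\[
\Lambda_u:=\{u\otimes(w/u):w\in W\}\subseteq U,
\]
and call its cosets in $U$ \emph{lines}.

\begin{lemma}\label{lem:graph}
The following hold.
\begin{itemize}
\item[(i)] Each line is a clique with $L$ points. Each point lies on exactly $D:=2^m-1\ge8^L$ lines, and two points lie on at most one common line.
\item[(ii)] Every clique has at most $L$ points.
\item[(iii)] Two distinct non-adjacent points have at most $9$ common neighbors.
\item[(iv)] There are unit vectors $\omega(x)$ with $\langle\omega(x),\omega(x')\rangle=16^{-\rank(x-x')}$.
\end{itemize}
\end{lemma}

\begin{proof}
Over $\mathbb F_2$, a rank-one matrix $u\otimes v$ determines both $u$ and $v$. This gives (i).

For (ii), translate the clique so that it contains $0$. Its other elements have the form $u\otimes v$ with $uv\in W\setminus\{0\}$. Any two of them share their first factor or their second factor. It follows that all of them share the first factor or all of them share the second. In either case they are distinguished by the product $uv$.

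For (iii), suppose that a matrix of rank two is a sum of two matrices of rank one. Then the row and column spaces of each summand lie in those of the sum, which leaves at most $3\times3$ choices.

For (iv), let $B$ be a uniformly random $m\times4$ matrix over $\mathbb F_2$. Then $xB=x'B$ with probability $16^{-\rank(x-x')}$. So we may take $\omega(x)$ to be the normalized indicator function of the graph of $B\mapsto xB$.
\end{proof}

Next we show that a random half of $U$ can be packed with lines to a constant density. We include the nibble argument in full, because the size $L$ of the lines is not fixed.

\begin{lemma}\label{lem:nibble}
Keep each point of $U$ independently with probability $1/2$. The largest number of disjoint lines consisting of kept points has expectation at least $|U|/(200L)$.
\end{lemma}

\begin{proof}
We first describe one round of a random procedure. Its input is a family $\lines'$ of lines with at most $D'$ through each point. It has parameters
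\[
(q,\alpha)=\Big(\frac12,\,0\Big)\qquad\text{or}\qquad(q,\alpha)=\Big(1-\frac1{2L},\,\frac1{2LD'}\Big).
\]
Put $\beta=q^{L-1}$, and assume that $D'\beta\ge2^L$. Activate each line of $\lines'$ independently with probability $\alpha$, and kill all points on activated lines. Each point escapes with probability at least $1-\alpha D'\ge q$. Kill each point by a further independent coin, chosen so that it survives with probability exactly $q$.

A set $A$ survives entirely with probability $q^{|A|}(1-\alpha)^{-\chi}$, where
\[
\chi=\sum_{e\in\lines'}(|e\cap A|-1)_+\le\binom{|A|}2
\]
by Lemma~\ref{lem:graph}(i). So for $|A|\le3L$ this probability lies between $q^{|A|}$ and $(1+\xi)q^{|A|}$, where $\xi=5L2^{-L}$.

Fix $e\in\lines'$ and $x\in e$. Suppose that $j$ other lines of $\lines'$ pass through $x$, and let $Z$ be the number of them that survive. These lines and $e$ meet only at $x$. Expanding the square therefore gives
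\[
\E\big[(Z-j\beta)^2\,\ind\{e\text{ survives}\}\big]\le q^L\big(2\xi j^2\beta^2+(1+\xi)j\beta\big).
\]
Call $x$ \emph{overloaded} if it lies on more than $D'':=(1+1/L)D'\beta$ surviving lines. If $e$ survives and $x$ is overloaded, then $Z-j\beta\ge D'\beta/(2L)$. By Chebyshev's inequality, this has probability at most $4L^2(2\xi+2^{1-L})q^L\le q^L/L^2$.

The output of the round is the family $\lines''$ of surviving lines that contain no overloaded point. It has at most $D''$ lines through each point. Also $\E|\lines''|\ge(1-1/L)q^L|\lines'|$, so
\begin{equation}\label{eqn:round}
\E|\lines''|/D''\ge q\,(1-2/L)\,|\lines'|/D'.
\end{equation}
In a round of the second kind, we also \emph{collect} each activated line that meets no other activated line. Collected lines are disjoint from each other and from all lines of $\lines''$. Their expected number is at least
\[
\alpha(1-\alpha LD')|\lines'|=|\lines'|/(4LD').
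\]

Now start with all lines, for which $|\lines'|/D'=|U|/L$. Perform one round of the first kind, whose survivors are the kept points, and then $L$ rounds of the second kind. In the latter we have $\beta\ge1/2$, so $D'\beta\ge D4^{-L}\ge2^L$ throughout. By \eqref{eqn:round}, each of these $L$ rounds begins with
\[
\E|\lines'|/D'\ge\tfrac12(1-3/L)^L|U|/L\ge|U|/(50L).
\]
Summing the expected numbers of collected lines proves the claim.
\end{proof}

We now embed many copies of $U$ in a Euclidean space. Fix an integer $T\ge3L$ and put $\Omega=U\times\{1,\dots,3T\}$. We call $\{x\}\times\{1,\dots,3T\}$ a \emph{fiber} and $U\times\{t\}$ a \emph{layer}. A layer is \emph{public} if $t\le2T$ and \emph{private} otherwise. Define
\[
\phi(x,t):=3e_x+\sqrt{160}\,\omega_t(x),
\]
where the families $e,\omega_1,\dots,\omega_{3T}$ lie in mutually orthogonal subspaces. The family $e$ is orthonormal. The family $\omega_t$ is a copy of $\omega$ for public layers, and is orthonormal for private layers. Thus, for $y,y'\in\Omega$,
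\[
\langle\phi(y),\phi(y')\rangle=
\begin{cases}
169&\text{if }y=y',\\
10&\text{if $y,y'$ are adjacent points of one public layer},\\
9&\text{if $y,y'$ are distinct points of one fiber},
\end{cases}
\]
and all other inner products lie in $[0,1]$. In the second and third cases we say that $y$ and $y'$ are \emph{linked}.

For non-empty $S\subseteq\Omega$, let $w_S$ be the mean of $\phi$ over $S$, and put $G(S)=|S|\,\|w_S\|^2$. For every vector $z$ we have
\begin{equation}\label{eqn:cell}
\sum_{y\in S}\|\phi(y)-z\|^2\ge169|S|-G(S),
\end{equation}
with equality at $z=w_S$. Finally, put $v(y)=9$ on public layers and $v(y)=9-(L-1)/T\ge8$ on private layers, and write $v(S)=\sum_{y\in S}v(y)$.

\begin{proposition}\label{prop:certificate}
Every non-empty $S\subseteq\Omega$ satisfies $G(S)-v(S)\le159+L$. Equality holds if $S$ is a line in a public layer, or if $S$ is a subset of a fiber containing all $T$ of its private points.
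\end{proposition}

\begin{proof}
Suppose first that the points of $S$ are pairwise linked. Then $S$ lies in one fiber or is a clique in one public layer. If $S$ lies in a fiber and contains $j$ private points, then $G(S)=160+9|S|$, so $G(S)-v(S)=160+j(L-1)/T$. If $S$ is a clique in a public layer, then $G(S)=159+10|S|$, so $G(S)-v(S)=159+|S|$. By Lemma~\ref{lem:graph}(ii), this proves the inequality for such $S$. It also gives the cases of equality.

Now let $S$ maximize $G-v$, and suppose that the maximum exceeds $159+L$. Then $|S|\ge L/169\ge170$, and $\|w_S\|^2=G(S)/|S|\ge8$. For $y\in S$, applying \eqref{eqn:cell} to $S\setminus\{y\}$ with $z=w_S$ gives
\[
G(S\setminus\{y\})\ge G(S)-\big(2\langle\phi(y),w_S\rangle-\|w_S\|^2\big).
\]
Maximality of $S$ then implies $2\langle\phi(y),w_S\rangle-\|w_S\|^2\ge v(y)\ge8$, and so $\langle\phi(y),w_S\rangle\ge8$. If $y$ is linked to $j$ points of $S$, this yields $8|S|\le169+10j+|S|$. Hence $j\ge0.6|S|$.

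It follows that any two points of $S$ are linked to at least $0.2|S|>9$ common points. On the other hand, two distinct unlinked points are linked to at most $9$ common points. This holds by Lemma~\ref{lem:graph}(iii) if they lie in one layer, and otherwise there are at most two candidates. So the points of $S$ are pairwise linked, which contradicts the first paragraph.
\end{proof}

\section{Proofs of the Main Probabilistic Results}\label{sec:results}

We now prove the upper bound, then the two lower bounds, and then combine them in some concrete spaces. We write $\mu h$ for $\int h\,d\mu$.

\subsection{Upper Bounds}

We begin with a standard maximal inequality. Because the functions are non-negative, it involves only their second moments.

\begin{lemma}\label{lem:maximal}
Let $\hat h$ be a random function, depending measurably on the sample, which takes values in a fixed family of at most $e^H$ bounded non-negative functions. Then
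\[
\E(\mu-\bar\mu_n)\hat h\le\sqrt{2H\,\E[\mu\hat h^2]/n}.
\]
\end{lemma}

\begin{proof}
For $u\ge0$ we have $e^{-u}\le1-u+u^2/2$. So for each fixed $h\ge0$ and $\theta>0$,
\[
\E\exp\big(n\theta(\mu-\bar\mu_n)h-n\theta^2\mu h^2/2\big)\le1.
\]
Summing over the family and applying Jensen's inequality gives
\[
n\theta\,\E(\mu-\bar\mu_n)\hat h\le H+n\theta^2\,\E[\mu\hat h^2]/2.
\]
Now optimize over $\theta$.
\end{proof}

\begin{theorem}\label{thm:upper}
Suppose that $(X,d)$ is compact and satisfies \eqref{eqn:cover} with $s\ge1$. Let $1\le p\le2$ and $n\ge k\ge1$. Then
\[
\risk_p(X;n,k)\lesssim(\sqrt s+\Gamma)\,a^pk^{-p/s}\sqrt{\frac kn},
\quad\text{where}\quad
\Gamma:=\min\Big\{\frac1{1-2^{p/2-s}},\,1+\log_2k\Big\}.
\]
(The first entry of the minimum is infinite if $p=2s$.) Moreover, if $s>p$, then every measurable choice $\hat C$ of a Fr\'echet $k$-mean of $\bar\mu_n$ satisfies
\[
\sup_\mu\E\,\exc(\mu,\hat C)\le c_{s,p}\,a^pk^{-p/s}\sqrt{k/n},
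\]
where $c_{s,p}$ depends only on $s$ and $p$.
\end{theorem}

\begin{proof}
Put $\tau=\sqrt{k/n}$. Fix a set $A\subseteq X$ of \emph{anchors}, possibly empty, with $|A|\le k/2$. Let $\hat C$ minimize $g(\bar\mu_n,C)$ among all $C\supseteq A$ with $|C|\le k$. Since $X$ is compact, a measurable minimizer exists. Let $R\le2a$ be a non-random upper bound for $d(\cdot,\hat C)$, and define $u\ge0$ by $\E\,\exc(\mu,\hat C)=ur^p$.

Let $C^\circ$ be the union of $A$ and a set attaining $V_{k-|A|}(\mu)$. By Lemma~\ref{lem:price},
\[
\E\,g(\bar\mu_n,\hat C)\le\E\,g(\bar\mu_n,C^\circ)=g(\mu,C^\circ)\le V_k(\mu)+\lambda|A|.
\]
Together with Lemmas~\ref{lem:chain} and \ref{lem:maximal}, this gives
\begin{equation}\label{eqn:sum}
ur^p\le\lambda|A|+\E(\mu-\bar\mu_n)f_{\hat C}
\le\lambda|A|+\sum_{j\in\Z}\sqrt{2H_j\,\E[\mu h_{j,\hat C}^2]/n}.
\end{equation}

First consider $j<0$. Since $0\le2p-2\le p$, we may use \eqref{eqn:link}, Jensen's inequality, and $V_k(\mu)\le r^p$ to get
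\[
\E[\mu h_{j,\hat C}^2]\le144\,t_j^2\big(\E\,g(\mu,\hat C)\big)^{(2p-2)/p}\le144\cdot4^jr^{2p}(1+u).
\]
So these terms contribute $\lesssim r^p\tau\sqrt s\,(1+\sqrt u)$ to \eqref{eqn:sum}.

Next consider $j\ge0$. The term vanishes unless $j$ belongs to
\[
J:=\{j\ge0:2t_j<R\}.
\]
For $j\in J$ we have $t_j<a$, and hence $N(t_j)\le k2^{-js}$. Also $\delta^{2p-2}\le t_j^{p-2}\delta^p$ whenever $\delta>2t_j$. So \eqref{eqn:link} and Lemma~\ref{lem:far} give
\[
\E[\mu h_{j,\hat C}^2]\le288\,t_j^p\big(ur^p+\lambda k2^{-js}\big)\lesssim2^{jp}r^{2p}(u+2^{-js}).
\]
These terms therefore contribute $\lesssim r^p\tau(S_1+\sqrt u\,S_2)$, where
\[
S_1:=\sum_{j\in J}2^{j(p/2-s)},\qquad S_2:=\sum_{j\in J}2^{j(p-s)/2}.
\]
Every $j\in J$ has $2^j<k^{1/s}$, so $S_1\le\Gamma$. Since $u\le x+y\sqrt u$ implies $u\le2x+y^2$, we conclude that
\begin{equation}\label{eqn:master}
u\lesssim|A|/k+\tau(\sqrt s+\Gamma)+\tau^2(s+S_2^2).
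\end{equation}

If $s>p$, take $A=\emptyset$ and $R=2a$. Then $\Gamma$ and $S_2$ are bounded in terms of $s$ and $p$, and the second claim follows.

For the first claim, suppose that $\tau\sqrt s>1/2$. Then a fixed $r$-net already has excess risk at most $r^p\le2r^p\tau\sqrt s$. So we may assume that $\tau\sqrt s\le1/2$. Put $m=\lfloor k\tau\rfloor\le k/2$. If $m\ge1$, let $A$ be an $am^{-1/s}$-net with at most $m$ points, and otherwise let $A$ be empty. In both cases we may take $R=\min\{2a,2r\tau^{-1/s}\}$. Then every $j\in J$ has $2^{js}<1/\tau$. Since $p-s\le s$, it follows that
\[
S_2\le\sum_{j\in J}2^{js/2}\le4\tau^{-1/2}.
\]
Now \eqref{eqn:master} gives $u\lesssim\tau(\sqrt s+\Gamma)$, as required.
\end{proof}

The anchors cannot be omitted in general.

\begin{example}[suboptimality of empirical $k$-means]\label{ex:erm}
Take $X=[0,1]$, $p=2$, and $n\ge k\ge8$. Let $\mu$ place mass $1/n$ at the point $1$, and spread the rest uniformly over $[0,1/n]$. Then $V_k(\mu)\le n^{-2}$. With probability at least $1/4$, the sample consists of $n$ distinct points of $[0,1/n]$. On this event, every empirical $k$-mean lies in $[0,1/n]$ and has excess risk at least $1/(8n)$. So the expected excess risk is $\gtrsim1/n$. When $n\ll k^3/\log^2k$, this is much larger than the bound $k^{-3/2}n^{-1/2}\log k$ achieved with anchors.
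\end{example}

\subsection{Lower Bounds}

Both lower bounds use the following form of Assouad's lemma; see \cite{Tsybakov} for background.

\begin{lemma}\label{lem:assouad}
Let $\sigma$ be a vector of independent uniform signs, and, given $\sigma$, draw $n$ independent samples from $\mu_\sigma$. Suppose that the relative entropy of $\mu_\sigma$ with respect to $\mu_{\sigma'}$ is at most $\kappa$ whenever $\sigma$ and $\sigma'$ differ in one coordinate. Then every function $Q$ of the sample with $|Q|\le1$ satisfies $|\E[\sigma_iQ]|\le\sqrt{n\kappa/2}$ for each $i$.
\end{lemma}

\begin{proof}
Condition on the other signs. The left side is then at most the total variation distance between the two possible laws of the sample. Now apply Pinsker's inequality.
\end{proof}

The first lower bound adapts the construction of \cite{BLL} to metric spaces.

\begin{theorem}\label{thm:lower}
Let $1\le p\le2$, $n\ge k\ge5$, and $t>0$. Suppose that $(X,d)$ is compact and connected, and that it contains $k$ points at pairwise distances at least $4t$. Then $\risk_p(X;n,k)\gtrsim t^p\sqrt{k/n}$.
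\end{theorem}

\begin{proof}
Put $M=2\lceil k/3\rceil$, so that $k/15\le k-M\le M/2$. Let $x_1,\dots,x_M$ be some of the given points. By connectedness, there are points $x_i'$ with $d(x_i,x_i')=t$. Call $\{x_i,x_i'\}$ the $i$th \emph{site}, and put
\[
\gamma_i:=\min_{z\in X}\frac{d^p(z,x_i)+d^p(z,x_i')}{2t^p}\in\Big[\frac14,\frac12\Big].
\]
Define $q$ by $\sum_iq/\gamma_i=1$, so that $1/(4k)\le q\le1/k$. For $\sigma\in\{\pm1\}^{M/2}$, put $\zeta_{2j-1}=\sigma_j$ and $\zeta_{2j}=-\sigma_j$. Let $\mu_\sigma$ give mass $q/\gamma_i+\varepsilon q\zeta_i$ to site $i$, split equally between its two points, where $\varepsilon=\sqrt{k/n}/120$. Bounding relative entropy by the $\chi^2$ divergence shows that Lemma~\ref{lem:assouad} applies with $\kappa=8\varepsilon^2q$.

Place two centers at each of $k-M$ sites with $\zeta_i=1$, and one optimal center at each of the other sites. Since $\E\sum_i\zeta_i\gamma_i=0$, this shows that
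\[
\E\,V_k(\mu_\sigma)\le qt^p(2M-k)-\varepsilon qt^pk/60.
\]

On the other hand, consider any $C$ with $|C|\le k$. Let $w_i(C)$ be the average of $\min\{f_C,t^p\}$ over site $i$. Let $n_i$ be the number of centers at distance less than $t$ from this site, so that $\sum_in_i\le k$. Checking the cases $n_i=0$ and $n_i=1$ gives $w_i(C)\ge\gamma_it^p(2-n_i)$. Therefore
\[
g(\mu_\sigma,C)\ge qt^p(2M-k)+\varepsilon q\sum_j\sigma_j\big(w_{2j-1}(C)-w_{2j}(C)\big).
\]
If $C=\hat C$ is an estimator, then Lemma~\ref{lem:assouad} shows that the last sum has expectation at least $-Mt^p\varepsilon\sqrt{nq}\ge-kt^p/120$. So
\[
\E\,\exc(\mu_\sigma,\hat C)\ge\varepsilon qt^pk/120\ge\varepsilon t^p/480.\qedhere
\]
\end{proof}

We now show that high-dimensional $k$-means is harder than this bound suggests.

\begin{theorem}\label{thm:hilbert}
There is an absolute constant $k_0$ such that, for all $k\ge k_0$, all $n\ge1$, and all dimensions $k^2\le s\le\infty$,
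\[
\risk_2(B^s;n,k)\gtrsim\min\Big\{1,\;(\log k)^{1/4}\sqrt{\frac kn}\Big\}.
\]
\end{theorem}

\begin{proof}
Let $L$ be the largest power of $2$ with $2^{16L^2}\le k/4$, so that $L\asymp\sqrt{\log k}$. We use the configuration of Section~\ref{sec:configuration} with
\[
\ell:=k-|U|\ge3k/4,\qquad T:=\lceil\ell L/|U|\rceil\ge3L.
\]
Then $\ell\le T|U|/L\le2\ell$, and $2kL\le|\Omega|\le6kL\le k^2$. So, after rescaling, we may work in a ball of radius $13$ that contains $\phi(\Omega)$. We identify $\Omega$ with its image, and let $\mu_0$ be the uniform measure on it.

Any set $C$ of at most $k$ centers divides $\Omega$ into at most $k$ non-empty Voronoi cells. By \eqref{eqn:cell} and Proposition~\ref{prop:certificate},
\begin{equation}\label{eqn:base}
g(\mu_0,C)\ge V:=169-\frac{v(\Omega)+(159+L)k}{|\Omega|}.
\end{equation}
Conversely, choose any $\ell$ disjoint lines in public layers. Partition $\Omega$ into these lines and the $|U|$ sets that remain of the fibers. We call such a partition into $k$ cells \emph{standard}. Let $b(y)$ be the squared distance from $y$ to the mean of its cell. By the cases of equality in Proposition~\ref{prop:certificate}, we have $\mu_0b=V$ for every standard partition. Moreover, $b$ is constant on each cell. It equals $159(1-1/L)$ on a line, and $160(1-1/j)$ on a fiber cell with $j$ points. Since $j\ge T\ge3L$, the second value exceeds the first by at least $1$.

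Now we perturb the masses. Put $\Omega_1=U\times\{1,\dots,T\}$. For $y=(x,t)\in\Omega_1$, let $y^*=(x,t+2T)$, which is a private point of the same fiber. For independent uniform signs $\{\sigma_y\}_{y\in\Omega_1}$, define
\[
\mu_\sigma:=\mu_0+\frac\varepsilon{|\Omega|}\sum_{y\in\Omega_1}\sigma_y(\delta_y-\delta_{y^*}),
\qquad\varepsilon:=10^{-7}\min\Big\{1,\sqrt{\frac{|\Omega|}n}\Big\}.
\]
Lemma~\ref{lem:assouad} applies with $\kappa=8\varepsilon^2/|\Omega|$.

Let $\nu$ be the largest number of disjoint lines in the layers of $\Omega_1$ on which all signs are positive. Then $\nu\le2\ell$, and $\E\nu\ge|\Omega_1|/(200L)$ by Lemma~\ref{lem:nibble}. Take $\min\{\nu,\ell\}\ge\nu/2$ of these lines. Complete them to $\ell$ disjoint lines using cosets of $\Lambda_1$ in the layers $T+1,\dots,2T$, which is possible since there are $T|U|/L\ge\ell$ such cosets. Consider the resulting standard partition and a point $y\in\Omega_1$. If $y$ lies on a chosen line, then $\sigma_y=1$ and $b(y)-b(y^*)\le-1$. Otherwise $b(y)=b(y^*)$. Placing the centers at the means of the cells therefore gives
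\[
V_k(\mu_\sigma)\le\mu_\sigma b\le V-\frac{\varepsilon L\nu}{2|\Omega|}.
\]
Since $|\Omega|=3|\Omega_1|$, we obtain
\begin{equation}\label{eqn:oracle}
\E\,V_k(\mu_\sigma)\le V-\varepsilon/1200.
\end{equation}

Finally, let $\hat C$ be any estimator. On the ball we have $0\le f_{\hat C}\le26^2=676$. So \eqref{eqn:base} and Lemma~\ref{lem:assouad} give
\begin{align*}
\E\,g(\mu_\sigma,\hat C)
&\ge V+\frac\varepsilon{|\Omega|}\sum_{y\in\Omega_1}\E\big[\sigma_y\big(f_{\hat C}(y)-f_{\hat C}(y^*)\big)\big]\\
&\ge V-\frac\varepsilon3\cdot676\cdot2\varepsilon\sqrt{\frac n{|\Omega|}}\;\ge\;V-\frac\varepsilon{2400}.
\end{align*}
Comparing this with \eqref{eqn:oracle} shows that $\E\,\exc(\mu_\sigma,\hat C)\ge\varepsilon/2400$. The result follows, since $|\Omega|\gtrsim k\sqrt{\log k}$.
\end{proof}

\subsection{Geometric Applications}

Theorems~\ref{thm:upper} and \ref{thm:lower} determine the minimax rate in any compact connected space whose covering numbers follow a power law.

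\begin{corollary}\label{cor:general}
Let $(X,d)$ be compact and connected. Suppose that $N(t)$ lies between two positive multiples of $t^{-s}$ for all small $t$, where $s\ge1$. If $1\le p\le2$ and $p<2s$, then
\[
\risk_p(X;n,k)\asymp k^{-p/s}\sqrt{k/n}\qquad\text{for all }n\ge k\ge5,
\]
with constants depending only on $X$ and $p$.
\end{corollary}

\begin{proof}
Condition \eqref{eqn:cover} holds for some $a$, so Theorem~\ref{thm:upper} gives the upper bound. A maximal separated set is a net, so $X$ contains $k$ points at pairwise distances at least a fixed multiple of $k^{-1/s}$. Now apply Theorem~\ref{thm:lower}.
\end{proof}

The hypothesis holds for every compact connected Riemannian manifold of dimension $s$, whatever its curvature. It also holds for every finite connected Euclidean polyhedral complex of dimension $s$, and for connected fractals such as the Sierpi\'nski gasket. For balls we can keep track of the dimension.

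\begin{corollary}\label{cor:ball}
Let $X$ be the unit ball of any norm on $\R^s$, where $s\ge2$. For $1\le p\le2$ and $n\ge k\ge5$,
\[
k^{-p/s}\sqrt{\frac kn}\;\lesssim\;\risk_p(X;n,k)\;\lesssim\;k^{-p/s}\sqrt{\frac{sk}n}.
\]
For $s=1$ the same holds with an extra factor $\log k$ on the right.
\end{corollary}

\begin{proof}
By comparing volumes, \eqref{eqn:cover} holds with $a=3$, and $X$ contains $k$ points at pairwise distances at least $k^{-1/s}$. Also $\Gamma\le2$ for $s\ge2$. Now apply Theorems~\ref{thm:upper} and \ref{thm:lower}.
\end{proof}

We can now return to the conjecture of \cite{BLL}. Suppose that $\risk_2(B^s;n,k)$ were comparable to $s^\alpha\sqrt{k^{1-b/s}/n}$, with absolute constants, for all $s$ and $k$ and all sufficiently large $n$. Corollary~\ref{cor:ball} forces $b=4$. The dimension-free upper bound of \cite{BDL} excludes $\alpha>0$, and Theorem~\ref{thm:hilbert} excludes $\alpha\le0$. So the conjectured formula is correct with $b=4$ in each fixed dimension $s\ge2$, but no such formula holds uniformly in the dimension.

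It remains to close the gap between Theorem~\ref{thm:hilbert} and \eqref{eqn:AC}. The exponent $1/4$ arises only because $\log|U|$ has order $L^2$. A configuration with the properties of Lemma~\ref{lem:graph} and with $\log|U|$ of order $L$ would raise the exponent to $1/2$. We do not know whether one exists.

\end{document}
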